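\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Metastability of condensing zero range processes]
{Metastability of non-reversible zero range processes on a finite set
in the critical and stretched exponential regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be the jump rates of an irreducible, not necessarily
reversible, random walk on a finite set $S$. Let
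$g(n)=1+[\alpha+o(1)]\,n^{-\gamma}$, where either $\gamma=1$,
$\alpha\ge 1$, or $0<\gamma<1$, $\alpha>0$. We study the zero range
process with $N$ particles associated to $r$ and $g$. We prove that,
in an explicit time scale $\theta_N$, the condensate performs a random
walk whose rates are proportional to the capacities of $r$. The law of
the process is determined in total variation, uniformly over the
initial configuration, and this yields the sharp asymptotics of the
mixing time. The result settles the critical case $\gamma=\alpha=1$,
known so far only for symmetric walks, and includes the stretched
exponential case $\gamma<1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $r(x,y)$ be the jump rates of an irreducible random walk on a
finite set $S$, with invariant probability measure $m$. Reversibility
is not assumed. Place $N$ particles on $S$, and let a site $x$ holding
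$n$ of them send one to $y$ at rate $g(n)\,r(x,y)$, where
\begin{equation}
\label{g1}
\lim_{n\to\infty} n^\gamma\,\{g(n)-1\}\;=\;\alpha\;.
\end{equation}
Rates of this form were introduced by Evans \cite{e}. We suppose that
\begin{equation}
\label{g2}
\gamma=1\ \text{ and }\ \alpha\ge 1\;,\qquad\text{or}\qquad
0<\gamma<1\ \text{ and }\ \alpha>0\;.
\end{equation}
These are the parameters for which condensation takes place: in
equilibrium, all but $o(N)$ particles sit on one of the sites where
$m$ is maximal. We refer to \cite{gss,al} for the static theory.

The motion of the condensate has been studied for $\gamma=1$ and
$g(n)=(n/(n-1))^\alpha$. Beltr\'an and Landim \cite{bl} proved that if
$r$ is reversible and $\alpha>1$, then in the time scale
$N^{1+\alpha}$ the condensate jumps at rates proportional to the
capacities of $r$. Landim \cite{l} treated the totally asymmetric walk
on a cycle for $\alpha>3$, and Seo \cite{s} arbitrary walks for
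$\alpha>2$. Recently, Kim and Lee \cite{kl} reached all $\alpha>1$, for
wells of logarithmic size, in a two-species model which projects onto
the present one when both species follow the same walk. In the
reversible case with $\alpha>1$, convergence of the finite-dimensional
distributions and of the state of the process is the subject of
\cite{llm}.

In the critical case $\alpha=1$ the time scale is $N^2\log N$, and the
process no longer visits all the configurations of a well before
leaving it. Landim, Marcondes and Seo \cite{lms1,lms2} proved
metastability when $r$ is symmetric, by constructing a superharmonic
function. The asymmetric critical case is left open in \cite{lms2}, and
the same obstruction is pointed out in \cite{kl}. For $\gamma<1$ we
know of no rigorous result on the motion of the condensate, even for
symmetric walks.

In this article we treat all irreducible walks and all rates
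satisfying \eqref{g1}, \eqref{g2}. The limiting dynamics does not
depend on $g$, which enters only through the time scale. The wells may
have any size $o(N)$, provided they carry the stationary mass. We also
describe the law of the process in total variation, starting from an
arbitrary configuration.

The main step, carried out in Section \ref{sec4}, is to show that the
process quickly gathers \emph{all} its particles on one site, and that
it picks $x$ if it starts with most particles at $x$. For $\gamma=1$ we
replace the superharmonic function by an induction on the number of
sites, applied to systems in contact with reservoirs. If every smaller
system stays nearly empty during diffusive times, then the given
system empties quickly. This in turn implies, by an energy estimate,
that it stays nearly empty.

Several ingredients come from earlier work. That macroscopic piles
disappear one at a time was discovered by Beltr\'an, Jara and Landim
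\cite{bjl}, and extended to $\alpha=1$ by Beltr\'an, Choi and Landim
\cite{bcl}. Those articles describe the process up to errors $o(N)$ in
the occupation numbers, while we have to follow it down to the last
particle. The emptying of the sites where $m$ is not maximal is
described in \cite{abcj}. The sector condition and its proof are taken
from \cite{s}. The test functions of Section \ref{sec5} are a variant
of those of \cite{bl,s}, and pairing them with the solution of an
equation is the method of \cite{ks,lms1,kl}. Mixing times were derived
from metastability, for another model, in \cite{kl2}. Apart from
textbook facts, the only result we use without proof is the resolvent
criterion of \cite{lms2}, recalled in Section \ref{sec6}.

Two questions are not addressed here. The first concerns rates lying
between the two classes in \eqref{g2}, such as $g(n)=1+(\log n)/n$. The
second is to let the number of sites grow with $N$, which was done in
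\cite{agl} for the symmetric walk on a cycle and large $\alpha$.

\section{Notation and results}
\label{sec2}

Let $\kappa=|S|$, $r(x,x)=0$ and
$(\mc L_Sf)(x)=\sum_y r(x,y)\{f(y)-f(x)\}$. Set
\[
M_\star=\max_{x\in S} m(x)\;,\quad m_\star=m/M_\star\;,\quad
S_\star=\{x: m_\star(x)=1\}\;,\quad \kappa_\star=|S_\star|\;.
\]
We assume throughout that $\kappa_\star\ge2$. For $f,h:S\to\bb R$, let
\[
D_S(f,h)\;=\;-\sum_{z\in S}m(z)\,h(z)\,(\mc L_Sf)(z)\;,\qquad
D_S(f)\;=\;D_S(f,f)\;.
\]
For $x\ne y$, let $h_{xy}(z)$ be the probability that the walk started
at $z$ hits $x$ before $y$. Let $h^*_{xy}(z)$ be the same probability
for the adjoint walk, whose rates are $m(w)r(w,z)/m(z)$. The capacity
between $x$ and $y$ is $\Cap_S(x,y)=D_S(h_{xy})$. It is positive and
symmetric.

Let $\bb N=\{0,1,\dots\}$. Fix $g:\bb N\to\bb R_+$ with $g(0)=0$ and
$g(n)>0$ for $n\ge1$, satisfying \eqref{g1}, \eqref{g2}. Put $a(0)=1$
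and $a(n)=g(1)\cdots g(n)$. For $A\subset S$ and $\eta\in\bb N^A$, write
\[
|\eta|=\sum_{z\in A}\eta_z\;,\qquad
\nu(\eta)=\prod_{z\in A}w_z(\eta_z)\;,\qquad
w_z(n)=\frac{m_\star(z)^n}{a(n)}\;\cdot
\]
Let $E_{n,A}=\{\eta\in\bb N^A:|\eta|=n\}$ and $E_N=E_{N,S}$. Denote by
$\mf d_z$ the configuration with a single particle, placed at $z$. The
zero range process $\eta(t)$ is the Markov chain on $E_N$ with generator
\[
(L_NF)(\eta)\;=\;\sum_{z,w\in S}g(\eta_z)\,r(z,w)\,
\{F(\eta-\mf d_z+\mf d_w)-F(\eta)\}\;.
\]
Its invariant probability measure is $\mu_N=\nu/Z_N$, where
$Z_N=\nu(E_N)$. We write $\mb P_\eta$, $\mb E_\eta$ for its law and
expectation starting from $\eta$, and $T_{\ms A}$ for the hitting time
of a set $\ms A$. Let
$D_N(F,G)=\langle G,-L_NF\rangle_{\mu_N}$ and $D_N(F)=D_N(F,F)$. For
disjoint sets $\ms A$, $\ms B$, the capacity $\Cap_N(\ms A,\ms B)$ is
$D_N(F)$, where $F(\eta)=\mb P_\eta[T_{\ms A}<T_{\ms B}]$.

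The time scale is
\[
\theta_N\;=\;\frac{\Gamma_N\,\Sigma_N}{a(N)}\;,\quad\text{where}\quad
\Gamma_N=\sum_{j=0}^N\frac1{a(j)}\;,\quad
\Sigma_N=\sum_{k=0}^{N-1}a(k)\,a(N-1-k)\;.
\]
Let $I_\alpha=\int_0^1u^\alpha(1-u)^\alpha du$ and, if $\gamma<1$,
let $\beta=\alpha/(1-\gamma)$ and $\vartheta=(2^\gamma-1)\beta$. We
shall see that
\begin{equation}
\label{theta}
\theta_N\sim I_\alpha\,N\,a(N)\,\Gamma_N\ \text{ if }\gamma=1\;,\qquad
\log\theta_N\sim\vartheta N^{1-\gamma}\ \text{ if }\gamma<1\;.
\end{equation}
For $a(n)=n^\alpha$, $\alpha>1$, this is the scale $N^{1+\alpha}$ of
\cite{bl}, up to a constant. For $a(n)=n$, it is $(1/6)N^2\log N$. The
limiting dynamics is the chain on $S_\star$ with generator
\[
(\bb Lf)(x)\;=\;\frac1{M_\star}\sum_{y\in S_\star\setminus\{x\}}
\Cap_S(x,y)\,\{f(y)-f(x)\}\;.
\]

For $x\in S_\star$, let $\xi^x_N=N\mf d_x$. By a \emph{family of wells}
we mean sets $\ms E^x_N\subset E_N$, $x\in S_\star$, such that
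\begin{equation}
\label{wells}
\xi^x_N\in\ms E^x_N\;,\qquad
\lim_{N\to\infty}\min_{\eta\in\ms E^x_N}\frac{\eta_x}N=1\;,\qquad
\lim_{N\to\infty}\mu_N(\ms E^x_N)=\frac1{\kappa_\star}\;\cdot
\end{equation}
The wells of \cite{bl,s} are of this type. So are the sets
$\{\eta_x\ge N-\ell_N\}$ whenever $1\ll\ell_N\ll N$ and
$\Gamma_{\ell_N}/\Gamma_N\to1$, as we check in Section \ref{sec3}. The
last condition is automatic unless $\gamma=\alpha=1$. Fix a family of
wells, and set $\ms E_N(A)=\bigcup_{x\in A}\ms E^x_N$ and
$\Delta_N=E_N\setminus\ms E_N(S_\star)$.

\begin{theorem}
\label{t1}
For every partition of $S_\star$ into nonempty sets $S^1_\star$,
$S^2_\star$,
\[
\lim_{N\to\infty}\theta_N\,
\Cap_N\big(\ms E_N(S^1_\star),\ms E_N(S^2_\star)\big)
\;=\;\frac1{\kappa_\star M_\star}
\sum_{x\in S^1_\star,\,y\in S^2_\star}\Cap_S(x,y)\;.
\]
\end{theorem}

The trace of $\eta(\cdot)$ on $\ms E_N(S_\star)$ is the process
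obtained by deleting the time spent in $\Delta_N$. Let $X^N_t\in
S_\star$ be the label of the well in which the trace lies at time $t$.

\begin{theorem}
\label{t2}
For each $x\in S_\star$, the following assertions hold.
\begin{enumerate}
\item[({\bf M1})]
$\displaystyle\lim_{N\to\infty}\min_{\eta\in\ms E^x_N}
\mb P_\eta\big[T_{\xi^x_N}<T_{\ms E_N(S_\star\setminus\{x\})}\big]=1$.
\item[({\bf M2})] For every sequence $\eta^N\in\ms E^x_N$, the law of
$\{X^N_{t\theta_N}:t\ge0\}$ under $\mb P_{\eta^N}$ converges, in the
Skorohod topology, to the law of the chain with generator $\bb L$
started at $x$.
\item[({\bf M3})] For every $T>0$,
$\displaystyle\lim_{N\to\infty}\max_{\eta\in E_N}\mb E_\eta\Big[
\int_0^T\mb 1\{\eta(s\theta_N)\in\Delta_N\}\,ds\Big]=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{bl}, property {\rm(\textbf{M1})} says that any prescribed
configuration of the well is visited, and it is proved for small
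wells. That form does not extend to the critical case \cite{lms2},
which is why we state it for $\xi^x_N$ only.
\end{remark}

Theorem \ref{t2} will be deduced from a statement which involves no
trace and no restriction on the initial state. Let $T_\star$ be the
hitting time of $\{\xi^x_N:x\in S_\star\}$, and let
\[
H_N(\eta,x)\;=\;\mb P_\eta[\eta(T_\star)=\xi^x_N]\;,\qquad
\mu^x_N\;=\;\mu_N(\,\cdot\,|\,\ms E^x_N)\;.
\]

\begin{theorem}
\label{t3}
For every $t>0$,
\[
\lim_{N\to\infty}\max_{\eta\in E_N}\Big\|\,
\mb P_\eta[\eta(t\theta_N)\in\cdot\,]-\sum_{x,y\in S_\star}
H_N(\eta,x)\,e^{t\bb L}(x,y)\,\mu^y_N\,\Big\|_{\rm TV}=0\;.
\]
Moreover, $\min_{\eta\in\ms E^x_N}H_N(\eta,x)\to1$ for each
$x\in S_\star$.
\end{theorem}

Let $t^N_{\rm mix}(\delta)$ be the first time $t$ at which
$\max_\eta\|\mb P_\eta[\eta(t)\in\cdot\,]-\mu_N\|_{\rm TV}\le\delta$.
Define $t_{\rm mix}(\delta)$ in the same way for the chain with
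generator $\bb L$.

\begin{corollary}
\label{c1}
For $0<\delta<1-\kappa_\star^{-1}$,
$\lim_{N}t^N_{\rm mix}(\delta)/\theta_N=t_{\rm mix}(\delta)$.
\end{corollary}

Below, $c$ and $C$ are positive constants which depend only on $r$ and
$g$ and may change from line to line. We always take $N$ large enough.

\section{The stationary measure $\mu_N$}
\label{sec3}

In this section we estimate $\mu_N$, rewrite the Dirichlet form, and
prove a Poincar\'e inequality anchored at $\xi^x_N$. For real $n\ge0$
let $\Gamma^z_n=\sum_{0\le j\le n}w_z(j)$. This equals $\Gamma_n$ if
$z\in S_\star$.

\begin{lemma}
\label{l1}
\begin{enumerate}
\item[(a)] For $j\le n$, $a(j)\le Ca(n)$ and
$w_z(n)\le Cm_\star(z)^{n-j}w_z(j)$. Also,
$\sup_n a(n+j)/a(n)\le e^{o(j)}$ as $j\to\infty$.
\item[(b)] For all $z\in S$ and $\epsilon>0$,
$\Gamma^z_{\epsilon n}/\Gamma^z_n\to1$ as $n\to\infty$.
\item[(c)] There is a function $\psi$ such that
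$a(k+j)\le\psi(j)\,a(k)$ for $0\le j\le k$. It is constant if
$\gamma=1$, and $\sum_j\psi(j)/a(j)<\infty$ if $\gamma<1$.
\item[(d)] The relations \eqref{theta} hold, and
$\theta_N/N^2\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $g(n)\to1$ and $g(n)>1$ for large $n$. If
$z\notin S_\star$, then $\Gamma^z_n$ converges and (b) is clear.

Let $\gamma=1$. By \eqref{g1}, $a(\lfloor tn\rfloor)/a(n)\to t^\alpha$
locally uniformly in $t>0$. With (a), this gives (c) and
$\Sigma_N\sim I_\alpha Na(N)^2$. It also gives
\[
\Gamma_n-\Gamma_{\epsilon n}\;\sim\;\frac n{a(n)}
\int_\epsilon^1t^{-\alpha}\,dt\;,\qquad 0<\epsilon<1\;.
\]
Since $\alpha\ge1$, the integral diverges as $\epsilon\downarrow0$.
Hence $n/a(n)=o(\Gamma_n)$, and (b), (d) follow.

Let $\gamma<1$. Then
\begin{equation}
\label{loga}
\max_{n\le N}\big|\log a(n)-\beta n^{1-\gamma}\big|\;=\;o(N^{1-\gamma})\;.
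\end{equation}
Thus $\Gamma_n$ converges and $\log\Sigma_N\sim2^\gamma\beta
N^{1-\gamma}$, which proves (b) and (d). Fix $\delta>0$ with
$(1+\delta)(2^{1-\gamma}-1)<1$. For $k$ large and $j\le k$,
\[
\log\frac{a(k+j)}{a(k)}\;\le\;(1+\delta)\,\alpha\int_j^{2j}s^{-\gamma}ds
\;=\;(1+\delta)(2^{1-\gamma}-1)\,\beta j^{1-\gamma}\;.
\]
Together with \eqref{loga}, this proves (c).
\end{proof}

By Lemma \ref{l1}(b) and a diagonal argument, we may fix integers $d_N$
such that
\begin{equation}
\label{dN}
d_N\to\infty\;,\qquad d_N/N^\gamma\to0\;,\qquad
\Gamma_{d_N}/\Gamma_N\to1\;.
\end{equation}
For $A\subset S$ and $y\in A\cap S_\star$, let
\[
\ms Q^y_{n,A}=\{\eta\in E_{n,A}:\eta_z\le d_N\text{ for all }z\ne y\}\;,
\qquad \Pi_A=\frac1{\Gamma_N}\prod_{z\in A}\Gamma^z_N\;.
\]

\begin{lemma}
\label{l2}
Fix $\epsilon>0$ and $A\subset S$ with $A\cap S_\star\ne\varnothing$.
Uniformly in $\epsilon N\le n\le N$, $y\in A\cap S_\star$ and
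$\eta\in\ms Q^y_{n,A}$,
\[
\nu(\eta)=\frac{1+o(1)}{a(n)}\prod_{z\ne y}w_z(\eta_z)\;,\qquad
\nu(\ms Q^y_{n,A})=\{1+o(1)\}\,\frac{\Pi_A}{a(n)}\;\cdot
\]
The $\nu$-measure of the complement in $E_{n,A}$ of
$\bigcup_{y\in A\cap S_\star}\ms Q^y_{n,A}$ is $o(\Pi_A/a(n))$.
\end{lemma}

\begin{proof}
For $j\le\kappa d_N$ we have $a(n-j)/a(n)=1+O(d_NN^{-\gamma})$. The
first two assertions thus follow from \eqref{dN}.

Take $\eta$ in the complement, and let $y$ be a most occupied site. If
$y\notin S_\star$, then $\nu(\eta)\le Cm_\star(y)^{n/\kappa}$. Such
configurations have exponentially small total measure, whereas
$\Pi_A/a(n)\ge e^{-o(N)}$. If $y\in S_\star$, add the other piles to
$y$ one at a time and use Lemma \ref{l1}(c) to get
\[
\nu(\eta)\;\le\;\frac1{a(n)}\prod_{z\ne y}\psi(\eta_z)\,w_z(\eta_z)\;.
\]
Here $\eta_z>d_N$ for some $z\ne y$. It remains to sum over $\eta$,
using $\sum_{j\le N}\psi(j)w_z(j)\le C\Gamma^z_N$ and
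$\sum_{d_N<j\le N}\psi(j)w_z(j)=o(\Gamma^z_N)$.
\end{proof}

Write $\ms Q^x_N=\ms Q^x_{N,S}$. The lemma shows that
\begin{equation}
\label{ZN}
Z_N\sim\frac{\kappa_\star\Pi_S}{a(N)}\;,\qquad
\mu_N(\ms Q^x_N)\to\frac1{\kappa_\star}\;,\quad x\in S_\star\;.
\end{equation}
Since $\ms Q^x_N$ does not meet $\ms E^y_N$ for $y\ne x$, the symmetric
difference of $\ms Q^x_N$ and $\ms E^x_N$ has vanishing
$\mu_N$-measure. If $\ell_N$ is as in Section \ref{sec2}, then
$\min\{d_N,\lfloor\ell_N/\kappa\rfloor\}$ also satisfies \eqref{dN}.
Hence the sets $\{\eta_x\ge N-\ell_N\}$ form a family of wells.

We turn to the Dirichlet form. For $F:E_N\to\bb R$ and $\xi\in E_{N-1}$,
define $F_\xi:S\to\bb R$ by $F_\xi(z)=F(\xi+\mf d_z)$. Since
$\nu(\xi+\mf d_z)\,g(\xi_z+1)=\nu(\xi)\,m_\star(z)$,
\begin{equation}
\label{fiber}
D_N(F,G)\;=\;\frac1{M_\star Z_N}\sum_{\xi\in E_{N-1}}\nu(\xi)\,
D_S(F_\xi,G_\xi)\;.
\end{equation}
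The form $D_S(f,h)$ is unchanged if a constant is added to $f$ or to
$h$. By irreducibility, $D_S(f)$ is comparable to $(\max f-\min f)^2$.
Therefore $D_S(f,h)^2\le CD_S(f)D_S(h)$, and \eqref{fiber} yields the
sector condition of \cite{s}:
\begin{equation}
\label{sector}
D_N(F,G)^2\;\le\;C\,D_N(F)\,D_N(G)\;.
\end{equation}

The function $m\,\mc L_Sh_{xy}$ vanishes off $\{x,y\}$ and has sum
zero, and the same holds for the adjoint walk. Evaluating
$D_S(h_{xy})$ and $D_S(h_{xy},h^*_{xy})$, we obtain that for all $f$,
\begin{equation}
\label{capid}
D_S(h_{xy},f)\;=\;D_S(f,h^*_{xy})\;=\;\Cap_S(x,y)\,\{f(x)-f(y)\}\;.
\end{equation}

\begin{lemma}
\label{l3}
For all $x\in S_\star$ and $F:E_N\to\bb R$,
\[
\big|\,\mu_N(F\,|\,\ms Q^x_N)-F(\xi^x_N)\,\big|\;\le\;
C\,d_N\,D_N(F)^{1/2}\;.
\]
\end{lemma}

\begin{proof}
Identify a configuration with its restriction $\zeta$ to
$S\setminus\{x\}$. For an integer $\rho\le d_N$, let
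$\ms R_\rho=\{0,\dots,\rho\}^{S\setminus\{x\}}$, and let $\nu_\rho$ be
the product measure obtained by normalizing $\nu$ on $\ms R_\rho$. By
Lemma \ref{l1}(b), $\nu(\ms R_\rho)\le C\nu(\ms
R_{\lfloor\rho/2\rfloor})$, and $\nu(\ms R_{d_N})\le
C(d_N/\rho)\,\nu(\ms R_\rho)$ for $\rho\ge1$.

By the Cauchy--Schwarz inequality and Lemma \ref{l1}(a),
\[
\sum_{n\le\rho}w_z(n)\{f(n)-f(0)\}^2\;\le\;
C\rho^2\sum_{j<\rho}w_z(j)\{f(j+1)-f(j)\}^2\;.
\]
Tensorizing, we get
\[
{\rm Var}_{\nu_\rho}(F)\;\le\;\frac{C\rho^2}{\nu(\ms R_\rho)}
\sum_{z\ne x}\ \sum_{\zeta\in\ms R_\rho,\,\zeta_z<\rho}\nu(\zeta)\,
\{F(\zeta+\mf d_z)-F(\zeta)\}^2\;.
\]
The difference in braces is $F_\xi(z)-F_\xi(x)$, where $\xi\in E_{N-1}$
equals $\zeta$ off $x$. By Lemma \ref{l2} and \eqref{ZN},
$\nu(\xi)/Z_N$ is comparable to $\nu(\zeta)/\nu(\ms R_{d_N})$. Hence,
by \eqref{fiber}, ${\rm Var}_{\nu_\rho}(F)\le C\rho\,d_ND_N(F)$.

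Let $\rho_i=\lfloor2^{-i}d_N\rfloor$. Since $\nu_{\rho_{i+1}}\le
C\nu_{\rho_i}$, we have
$|\nu_{\rho_{i+1}}(F)-\nu_{\rho_i}(F)|\le C2^{-i/2}d_ND_N(F)^{1/2}$.
Sum over $i$ and note that $\nu_0(F)=F(\xi^x_N)$. This gives
$\nu_{d_N}(|F-F(\xi^x_N)|)\le Cd_ND_N(F)^{1/2}$. To conclude, observe
that $\mu_N(\cdot\,|\,\ms Q^x_N)\le2\nu_{d_N}$ by Lemma \ref{l2}.
\end{proof}

\section{Nucleation}
\label{sec4}

This section is devoted to the following result.

\begin{proposition}
\label{p1}
\begin{enumerate}
\item[(a)] $\max_{\eta\in E_N}\mb E_\eta[T_\star]=o(\theta_N)$. If
$\gamma=1$, this maximum is at most $CN^2$.
\item[(b)] For each $x\in S_\star$,
\[
\lim_{\epsilon\to0}\limsup_{N\to\infty}\max_{\eta:\,\eta_x\ge(1-\epsilon)N}
\mb P_\eta\big[\,\eta_x(t)\le N/2\text{ for some }t\le T_\star\,\big]=0\;.
\]
\end{enumerate}
\end{proposition}

Call $B\subset S$ \emph{admissible} if $S\setminus S_\star\subset B\ne
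S$. The \emph{open system} on $B$ is the zero range process in which
each site outside $B$ holds infinitely many particles, with the
conventions $g(\infty)=1$ and $\infty\pm1=\infty$. It is a Markov chain
$\zeta(t)$ on $\bb N^B$ with bounded rates. We denote its law by
$\mb P^B_\zeta$, the hitting time of the empty configuration by $T_0$,
and that of $\{|\zeta|\ge R\}$ by $\tau_R$. The process on $E_N$ is
called the \emph{closed system}.

For either system, let $L$ be the generator, $\|\cdot\|$ the norm of
$L^2(\nu)$, and $D^\nu(F,G)=\langle G,-LF\rangle_\nu$. The operator $L$
is bounded on $L^2(\nu)$. In the open system we agree that
$\xi+\mf d_z=\xi$ for $z\notin B$. Since $m_\star(z)=1=g(\infty)$ at
such sites, the proof of \eqref{fiber} shows that
\begin{equation}
\label{fiber2}
D^\nu(F,G)\;=\;\frac1{M_\star}\sum_\xi\nu(\xi)\,D_S(F_\xi,G_\xi)
\end{equation}
for finitely supported $F$, $G$. Here $\xi$ runs over $\bb N^B$ in the
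open case and over $E_{N-1}$ in the closed case. In particular, $D^\nu$
satisfies \eqref{sector}.

Suppose that $\|F\|^2\le\Lambda D^\nu(F)$ for all finitely supported $F$
vanishing on a set $\ms A$. Then the semigroup killed on $\ms A$ has
norm at most $e^{-t/\Lambda}$ in $L^2(\nu)$. Applying it to the
indicator of a finite set $\ms G$, we get
\begin{equation}
\label{kill}
\mb P_\eta[\,T_{\ms A}>t,\ \eta(t)\in\ms G\,]\;\le\;
\{\nu(\ms G)/\nu(\eta)\}^{1/2}\,e^{-t/\Lambda}\;.
\end{equation}

We first empty the sites outside $S_\star$. Let $\ms D$ be the set of
configurations with no particles on $S\setminus S_\star$.

\begin{lemma}
\label{l4}
There is a constant $C_0$ such that, with probability tending to $1$,
the process reaches $\ms D$ by time $C_0\rho$ and after at most
$C_0\rho$ jumps. This holds
\begin{enumerate}
\item[(i)] for an open system, as $\rho\to\infty$, uniformly over the
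initial states with $|\zeta|\le\rho$;
\item[(ii)] for the closed system, with $\rho=\epsilon N$ and
$\epsilon\in(0,1]$ fixed, as $N\to\infty$, uniformly over the initial
states with $\max_{x\in S_\star}\eta_x\ge N-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in S_\star$, with $x\notin B$ in the open case. Given $\eta$,
move the particles of $S\setminus S_\star$ one by one to $x$. This
produces a sequence $\eta=\eta^0,\dots,\eta^n\in\ms D$. By Lemma
\ref{l1}(a),
\begin{equation}
\label{path}
\nu(\eta)\;\le\;Ce^{-cj}\,\nu(\eta^j)\;.
\end{equation}
If $F$ vanishes on $\ms D$, then $F(\eta)^2\le
C\sum_j(j+1)^2\{F(\eta^{j+1})-F(\eta^j)\}^2$. Write $\eta^j=\xi+\mf d_z$
and $\eta^{j+1}=\xi+\mf d_x$. Then
\[
\nu(\eta^j)\,\{F(\eta^{j+1})-F(\eta^j)\}^2\;\le\;C\,\nu(\xi)\,D_S(F_\xi)\;,
\]
and each pair $(j,\xi)$ arises from at most $(j+2)^\kappa$
configurations $\eta$. By \eqref{path} and \eqref{fiber2},
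$\|F\|^2\le CD^\nu(F)$. So \eqref{kill} holds for $\ms A=\ms D$ and
$\Lambda=C$.

In case (i), $\nu(\zeta)\ge e^{-C\rho}$. In case (ii), $\mu_N(\eta)\ge
e^{-C\rho-o(N)}$. Take $t=C_1\rho$ with $C_1$ large. As the rates are
bounded, there is $C_0\ge C_1$ such that, with probability tending to
$1$, at most $C_0\rho$ jumps occur by time $t$. Now apply \eqref{kill}.
In case (i) take $\ms G=\{|\zeta|\le(1+C_0)\rho\}$, whose measure is at
most polynomial in $\rho$. In case (ii) take $\ms G=E_N$.
\end{proof}

When $\gamma<1$, crude bounds are enough to conclude.

\begin{proof}[Proof of Proposition \ref{p1} for $\gamma<1$]
By \eqref{loga} and \eqref{ZN}, uniformly in $\eta\in\ms D$,
\begin{equation}
\label{logmu}
\log\mu_N(\eta)\;=\;\beta N^{1-\gamma}-\beta\sum_z\eta_z^{1-\gamma}
+o(N^{1-\gamma})\;.
\end{equation}
Given $\eta\in E_N$, follow the sequence of the previous proof up to
$\ms D$. Then move all particles, one by one, to a most occupied site.
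By concavity, $\sum_z\eta_z^{1-\gamma}$ does not increase during the
second stage. By \eqref{path} and \eqref{logmu}, every configuration of
the sequence has measure at least $e^{-o(N^{1-\gamma})}\nu(\eta)$. There
are at most $2N$ steps, and $|E_N|\le(N+1)^\kappa$. Hence
$\|F\|^2\le e^{o(N^{1-\gamma})}D^\nu(F)$ for every $F$ vanishing at all
the $\xi^x_N$. Since $\mu_N(\eta)\ge e^{-CN}$, \eqref{kill} gives
$\max_\eta\mb E_\eta[T_\star]\le e^{o(N^{1-\gamma})}$. This proves (a).

By Lemma \ref{l4}(ii), it is enough to prove (b) for $\eta\in\ms D$,
with $\epsilon$ replaced by $(1+C_0)\epsilon$. Let
$t_N=\exp\{\vartheta N^{1-\gamma}/4\}$, so that
$\max_\eta\mb P_\eta[T_\star>t_N]\to0$. If $\epsilon$ is small, then
$\mu_N(\eta)\ge1/t_N$ by \eqref{logmu}. Let
$\ms B=\{\eta_x=\lfloor N/2\rfloor\}$. By Lemma \ref{l2} with
$A=S\setminus\{x\}$, $\mu_N(\ms B)=t_N^{-4+o(1)}$. The stationary
process enters $\ms B$ at mean rate at most $C\mu_N(\ms B)$. Therefore
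\[
\mb P_\eta[T_{\ms B}\le t_N]\;\le\;
\frac{(1+Ct_N)\,\mu_N(\ms B)}{\mu_N(\eta)}\;\le\;t_N^{-2+o(1)}\;,
\]
and (b) follows.
\end{proof}

In the rest of this section $\gamma=1$. The next lemma says that, over
diffusive times, large piles may be replaced by reservoirs.

\begin{lemma}
\label{l5}
Consider an open or closed system $\eta(t)$, and an admissible set $B$
whose sites all hold finitely many particles. Let $R\ge1$, and let
$\sigma$ be the first time at which a site outside $B$ holds at most
$R$ particles. There is a process $\hat\zeta$ on $\bb N^B$ which
coincides with the restriction of $\eta(\cdot)$ to $B$ on $[0,\sigma]$,
and such that
\[
\mb P[\hat\zeta\in\ms A]\;\le\;e^{Ct/R^2}\,
\mb P^B_{\hat\zeta(0)}[\ms A]^{1/2}
\]
for every event $\ms A$ determined by the path on $[0,t]$.
\end{lemma}

\begin{proof}
Let the coordinates outside $B$ take values in $\bb Z\cup\{\infty\}$. At
these sites replace $g$ by $\hat g$, where $\hat g(n)=g(n)$ for $n>R$
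and $\hat g(n)=1$ for $n\le R$. The modified process can be coupled
with the original one so that they agree up to time $\sigma$. Let
$\hat\zeta$ be its restriction to $B$.

If $\hat g$ is replaced by the constant $1$, the restriction to $B$ is
the open system. Let $M_t$ be the density on $[0,t]$ of the dynamics
with rates $\hat g$ with respect to the one with rates $1$. Let $M'_t$
be the analogous density for the rates $\hat g^2$. By Girsanov's
formula,
\[
M_t^2\;=\;M'_t\,\exp\Big\{\int_0^t\sum_{z\notin B}\sum_{w\in S}r(z,w)\,
[\hat g(\eta_z(s))-1]^2\,ds\Big\}\;\le\;M'_t\,e^{Ct/R^2}\;,
\]
because $|\hat g-1|\le C/R$. Since $M'_t$ has mean one, the claim
follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}
\label{p2}
Let $B$ be admissible.
\begin{enumerate}
\item[(A)] For every $\delta>0$ there is $K$ such that, for all
$\rho\ge1$ and $|\zeta|\le\rho$,
\[
\mb P^B_\zeta\big[\,T_0\le K\rho^2,\ T_0<\tau_{K\rho}\,\big]\;\ge\;1-\delta\;.
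\]
\item[(B)] For all $\delta,T>0$ there is $\epsilon>0$ such that, for all
large $R$ and $|\zeta|\le\epsilon R$,
\[
\mb P^B_\zeta\big[\,\tau_R\le TR^2\,\big]\;\le\;\delta\;.
\]
\end{enumerate}
\end{proposition}

The proof is by induction on $|B|$ and rests on the following lemma.
It is essential that the constant $K$ below does not depend on
$\epsilon$.

\begin{lemma}
\label{l6}
Let $B$ be admissible, and assume that {\rm(B)} holds for all
admissible proper subsets of $B$. There is $K\ge2$ such that for every
$\epsilon\in(0,1)$, all $\rho$ large enough (depending on $\epsilon$)
and all $|\zeta|\le\rho$,
\[
\mb P^B_\zeta\big[\,|\zeta(t)|\le\epsilon\rho\text{ for some }
t\le\min\{K\rho^2,\tau_{K\rho}\}\,\big]\;\ge\;3/4\;.
\]
\end{lemma}

\begin{proof}
Let $k=|B\cap S_\star|$ and $\delta=1/(16\kappa)$. We shall choose
constants $K_k\le\dots\le K_0$ and $t_k,\dots,t_1$ independent of
$\epsilon$, and then thresholds
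$\epsilon/\kappa=\epsilon_0>\dots>\epsilon_k>0$. Say that $\zeta$ has
\emph{type} $j$ if $|\zeta|\le K_j\rho$ and there is $A\subset B\cap
S_\star$, with $|A|=j$, such that $\zeta_z\le\epsilon_j\rho$ for all
$z\in B\setminus A$. Type $0$ implies $|\zeta|\le\epsilon\rho$.

Set $K_k=1+C_0$. By Lemma \ref{l4}, with probability at least
$1-\delta$ the process reaches type $k$ by time $C_0\rho$, and
$|\zeta|\le K_k\rho$ meanwhile. We claim that from type $j\ge1$, with
probability at least $1-3\delta$, it reaches type $j-1$ within time
$t_j\rho^2$, and $|\zeta|\le K_{j-1}\rho$ meanwhile. The lemma follows
from the claim and the strong Markov property.

Start from type $j$, with associated set $A$. Let
$R=\epsilon_{j-1}\rho$, and let $\sigma$ be the first time at which a
site of $A$ holds at most $R$ particles. Let $\varphi(z)$ be the
expected time spent in $A$, before leaving $B$, by the walk started at
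$z$. Then $\varphi\ge0$, $\varphi\ge c$ on $A$, $\varphi=0$ off $B$, and
$\mc L_S\varphi=-\mb 1_A$ on $B$. Since $\sum_zm(z)\mc L_S\varphi(z)=0$,
and $m=M_\star$ on $A$ and off $B$, we have $\sum_{z\notin
B}\mc L_S\varphi(z)=|A|$. Thus $W(\zeta)=\sum_{z\in
B}\varphi(z)\zeta_z$ satisfies
\[
LW\;=\;\sum_{z\in S}g(\zeta_z)\,\mc L_S\varphi(z)
\;=\;\sum_{y\in A}\{1-g(\zeta_y)\}\;.
\]
For $\rho$ large, $g\ge1$ on $(R,\infty)$, so $W$ is a nonnegative
supermartingale up to time $\sigma$. Choose $\Lambda=CK_j/\delta\ge1$
so that $W\le\delta\Lambda\rho$ initially. Then
\begin{equation}
\label{e1}
\mb P^B_\zeta\big[\,\sup_{t\le\sigma}W(\zeta(t))>\Lambda\rho\,\big]\;\le\;\delta\;.
\end{equation}

Let $\sigma'$ be the minimum of $\sigma$ and the first time at which
$W>\Lambda\rho$. Fix $y\in A$. Before $\sigma'$,
\[
L(\Lambda\rho-W)^2\;\ge\;-2(\Lambda\rho-W)\,LW
+\sum_zr(y,z)\{\varphi(z)-\varphi(y)\}^2\;\ge\;c\;,
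\]
because $\mc L_S\varphi(y)\ne0$. By Dynkin's formula, $\sigma'$ has
mean at most $C\Lambda^2\rho^2$. With $t_j=C\Lambda^2/\delta$,
\begin{equation}
\label{e2}
\mb P^B_\zeta[\,\sigma'>t_j\rho^2\,]\;\le\;\delta\;.
\end{equation}

The set $B'=B\setminus A$ is an admissible proper subset of $B$. It
holds initially at most $\kappa(\epsilon_j/\epsilon_{j-1})R$ particles.
By Lemma \ref{l5}, the probability that it holds $R$ or more particles
at some time $t\le\min\{\sigma,t_j\rho^2\}$ is at most
\begin{equation}
\label{e3}
e^{Ct_j/\epsilon_{j-1}^2}\,
\max_{|\zeta'|\le\kappa(\epsilon_j/\epsilon_{j-1})R}\,
\mb P^{B'}_{\zeta'}\big[\,\tau_R\le t_j\,\epsilon_{j-1}^{-2}R^2\,\big]^{1/2}\;.
\end{equation}
By (B) for $B'$, this is at most $\delta$ if $\epsilon_j$ is small
enough, given $\epsilon_{j-1}$ and $t_j$, and $\rho$ is large.

Outside these three events, $\sigma\le t_j\rho^2$, and
$|\zeta(t)|\le(C\Lambda+1)\rho$ for $t\le\sigma$. Set
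$K_{j-1}=\max\{K_j,C\Lambda+1\}$. At time $\sigma$, all sites of $B'$
and one site of $A$ hold at most $R$ particles, so $\zeta(\sigma)$ has
type $j-1$. The constants $t_j$ and $K_{j-1}$ were defined in terms of
$K_j$ alone. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Both assertions are trivial for $B=\varnothing$. Let $B\ne\varnothing$,
and assume that (B) holds for all its admissible proper subsets.

We first prove (A). Take $K$ from Lemma \ref{l6}. Choose $p\in(0,1]$
with $(2K)^p\le2$, then $\epsilon$ with $\epsilon^p\le1/4$, and then
$\rho_0\ge1$ such that the lemma applies to all $\rho\ge\rho_0$. Define
stopping times $s_n$ as follows, writing $R_n=|\zeta(s_n)|$. Let
$s_0=0$. If $R_n\ge\rho_0$, let $s_{n+1}$ be the minimum of
$s_n+KR_n^2$ and the first time after $s_n$ at which $|\zeta|$ leaves
$(\epsilon R_n,KR_n)$. Stop at the first index $n_*$ with
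$R_{n_*}<\rho_0$.

On $[s_n,s_{n+1}]$ we have $|\zeta|\le2KR_n$. Given the past,
$R_{n+1}\le\epsilon R_n$ with probability at least $3/4$. So the
conditional mean of $R_{n+1}^p$ is at most $(3/4)R_n^p$, and
\[
\mb E^B_\zeta\Big[\Big(\sum_{n<n_*}R_n\Big)^p\Big]\;\le\;
\mb E^B_\zeta\Big[\sum_{n<n_*}R_n^p\Big]\;\le\;4\rho^p\;.
\]
In particular, $n_*<\infty$ almost surely. With probability at least
$1-4\Lambda^{-p}$ we have $\sum_{n<n_*}R_n\le\Lambda\rho$. In that case
$s_{n_*}\le K\Lambda^2\rho^2$, and $|\zeta|\le2K\Lambda\rho$ up to time
$s_{n_*}$.

The finite set $\{|\zeta|<\rho_0\}$ is thus reached almost surely from
every state, and the empty configuration is accessible from each of its
points. Hence $T_0<\infty$ almost surely. There is therefore $K'$ such
that $\mb P^B_\zeta[T_0\le K',\,T_0<\tau_{K'}]\ge1-\delta/2$ for all
$|\zeta|<\rho_0$. Taking $\Lambda$ large and using the strong Markov
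property at $s_{n_*}$, we obtain (A).

We now deduce (B), for $\delta<1$. By (A), there is $\epsilon\le1/2$
such that for $R$ large,
\begin{equation}
\label{e4}
\mb P^B_\zeta[\,T_0\le R^2,\ T_0<\tau_R\,]\;\ge\;1-\delta/2\;,
\qquad|\zeta|\le\epsilon R\;.
\end{equation}
Let $\lambda=R^{-2}$ and $v(\zeta)=\mb E^B_\zeta[e^{-\lambda\tau_R}]$.
Let $\chi_R(\zeta)=\min\{1,(2-2|\zeta|/R)_+\}$ and $u=v-1+\chi_R$. Then
$|u|\le1$, $u=v$ on $\{|\zeta|\le R/2\}$, and $u=0$ on
$\{|\zeta|\ge R\}$. On $\{|\zeta|<R\}$ we have $(\lambda-L)v=0$, so that
$(\lambda-L)u=\lambda(\chi_R-1)-L\chi_R$. Multiply by $u$ and integrate
with respect to $\nu$. Writing $\ms A_R=\{R/3\le|\zeta|\le R\}$ and
using the sector condition, we get
\begin{align*}
\lambda\|u\|^2+D^\nu(u)\;&=\;\lambda\langle u,\chi_R-1\rangle_\nu
+D^\nu(\chi_R,u)\\
&\le\;\lambda\,\nu(\ms A_R)+D^\nu(u)+CD^\nu(\chi_R)\;.
\end{align*}
By \eqref{fiber2}, $D^\nu(\chi_R)\le C\lambda\,\nu(\ms A_R)$. Hence
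$\|u\|^2\le C\nu(\ms A_R)$, and
\[
\min_{|\zeta|\le\epsilon R}v(\zeta)^2\;\le\;
\frac{C\,\nu(\ms A_R)}{\nu(|\zeta|\le\epsilon R)}\;\cdot
\]
Every configuration in $\ms A_R$ has a coordinate in $[R/(3\kappa),R]$.
By Lemma \ref{l1}(b), the numerator is therefore
$o(\prod_{z\in B}\Gamma^z_R)$. The denominator is at least
$\prod_{z\in B}\Gamma^z_{\epsilon R/\kappa}\sim\prod_{z\in
B}\Gamma^z_R$. So the minimum vanishes as $R\to\infty$.

By \eqref{e4} and the strong Markov property, $v(\zeta)\ge v(0)/(2e)$
whenever $|\zeta|\le\epsilon R$. Hence $v(0)\to0$. Finally, for
$|\zeta|\le\epsilon R$ and $R$ large,
\[
\mb P^B_\zeta[\tau_R\le TR^2]\;\le\;\mb P^B_\zeta[\tau_R<T_0]
+e^Tv(0)\;\le\;\delta\;. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1} for $\gamma=1$]
Fix $x\in S_\star$. Apply Lemma \ref{l5} with $B=S\setminus\{x\}$,
$R=N/2$ and $t=N^2$, taking for $\ms A$ the complement of
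$\{T_0\le N^2,\,T_0<\tau_{N/2}\}$. If $\hat\zeta\notin\ms A$, then
$\sigma$ occurs after $\hat\zeta$ empties. By Proposition \ref{p2}(A),
for each $\delta>0$ there is thus $\epsilon>0$ such that
\begin{equation}
\label{e5}
\mb P_\eta\big[\,T_\star\le N^2,\ \eta_x(t)>N/2\text{ for all }
t\le T_\star\,\big]\;\ge\;1-\delta\quad\text{if }\eta_x\ge(1-\epsilon)N\;.
\end{equation}
This proves (b).

Fix $\epsilon$ such that \eqref{e5} holds with $\delta=1/3$ for all
$x\in S_\star$. We claim that, from any configuration and with
probability at least $3/4$, the set
$\bigcup_{x\in S_\star}\{\eta_x\ge(1-\epsilon)N\}$ is reached by time
$CN^2$. Granting this, $\min_\eta\mb P_\eta[T_\star\le CN^2]\ge1/2$, and
(a) follows from the Markov property and Lemma \ref{l1}(d).

To prove the claim we repeat the scheme of Lemma \ref{l6} with $B=S$
and $\rho=N$. The bounds $K_j$ are not needed, and the goal is now type
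$1$, with $\epsilon_1=\epsilon/\kappa$. Lemma \ref{l4}(ii) brings the
process to type $\kappa_\star$. Start from type $j\ge2$ with set $A$,
and define $R=\epsilon_{j-1}N$ and $\sigma$ as before. Pick $x\ne y$ in
$A$ and let $U(\eta)=\sum_zh_{xy}(z)\eta_z\in[0,N]$. By \eqref{capid},
\[
LU\;=\;M_\star^{-1}\,\Cap_S(x,y)\,\{g(\eta_y)-g(\eta_x)\}\;,
\]
so $|LU|\le C/R$ before $\sigma$. Also $\mc L_Sh_{xy}(x)\ne0$. Since
$e^s\ge1+s+s^2/4$ for $|s|\le1$, we have before $\sigma$, for
$0<\lambda\le N$,
\[
Le^{\lambda U/N}\;\ge\;N^{-2}\,e^{\lambda U/N}\,
\{c\lambda^2-C\lambda/\epsilon_{j-1}\}\;.
\]
Choose $\lambda$, depending on $\epsilon_{j-1}$, so that the expression
in braces is at least $1$. Then $\mb E_\eta[\sigma]\le e^\lambda N^2$.
Hence $\mb P_\eta[\sigma>t_jN^2]\le1/(16\kappa)$ for
$t_j=16\kappa e^\lambda$.

The set $B'=S\setminus A$ is admissible. By Proposition \ref{p2}(B), we
may now choose $\epsilon_j$ so that \eqref{e3} is at most
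$1/(16\kappa)$. Thus, with probability at least $1-1/(8\kappa)$, type
$j-1$ is reached within time $t_jN^2$. This proves the claim.
\end{proof}

\section{The test functions}
\label{sec5}

In this section we construct functions which detect the generator
$\bb L$, and we prove Theorem \ref{t1}. For $F:E_N\to\bb R$, let
\[
\omega_\epsilon(F)\;=\;\max_{y\in S_\star}\ \max_{\eta:\,\eta_y\ge(1-3\epsilon)N}
|F(\eta)-F(\xi^y_N)|\;.
\]
Here the symbols $O(\cdot)$ and $o(\cdot)$ may depend on $\epsilon$,
but not on $F$. The constant $C$ depends on neither.

\begin{proposition}
\label{p3}
Fix $x\in S_\star$ and $\epsilon>0$ small. There are functions
$V^x=V^x_{N,\epsilon}:E_N\to\bb R$ with the following properties.
\begin{enumerate}
\item[(i)] $V^x=O(1)$, $V^x=1$ on $\{\eta_x\ge(1-\epsilon)N\}$, and
$V^x=0$ on $\{\eta_x\le\epsilon N\}$.
\item[(ii)] $\theta_ND_N(V^x)=O(1)$.
\item[(iii)] For every $F:E_N\to[-1,1]$, with $f(y)=F(\xi^y_N)$,
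\[
\big|\,\kappa_\star\theta_ND_N(F,V^x)+(\bb Lf)(x)\,\big|\;\le\;
o(1)\,\{\theta_ND_N(F)\}^{1/2}+C\{\epsilon+\omega_\epsilon(F)\}\;.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be the continuous function which vanishes off
$(\epsilon,1-\epsilon)$, equals $1$ on $[2\epsilon,1-2\epsilon]$, and is
affine on the two remaining intervals. Set
\[
q(k)=\frac{a(k)\,a(N-1-k)}{\Sigma_N}\;,\qquad
J_N=\sum_k\chi(k/N)\,q(k)\;,\qquad p(k)=\frac{\chi(k/N)\,q(k)}{J_N}\;,
\]
with $q(N)=0$, and let $G(k)=\sum_{j<k}p(j)$. We have
$1-C\epsilon\le J_N\le1$. This follows from a Riemann sum approximation
if $\gamma=1$, and from \eqref{loga} and strict concavity if $\gamma<1$.

Let $\ms I=\{k:\epsilon N-1\le k\le(1-\epsilon)N\}$. For $\epsilon
N/2\le k\le(1-\epsilon/2)N$,
\[
q(k+1)/q(k)\;=\;g(k+1)/g(N-1-k)\;=\;1+O(N^{-\gamma})\;.
\]
Since $\sum_kq(k)=1$, it follows that, uniformly in $k\in\ms I$,
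\begin{equation}
\label{e6}
q(k)=O(N^{-\gamma})\;,\qquad p(k+1)-p(k)=O(N^{-\gamma})\,q(k)\;.
\end{equation}
Define
\begin{gather*}
\Phi(\eta)\;=\;\sum_{y\in S_\star\setminus\{x\}}\min\Big\{
\sum_{z\ne x,y}h^*_{xy}(z)\,\eta_z\,,\
\Big(2\kappa d_N-\sum_{z\ne x,y}\eta_z\Big)_+\Big\}\;,\\
V^x(\eta)\;=\;G(\eta_x)+p(\eta_x)\,\Phi(\eta)\;.
\end{gather*}
Note that $0\le\Phi\le Cd_N$, and that $\Phi$ changes by at most $C$
when one particle is moved. Assertion (i) follows from \eqref{e6} and
\eqref{dN}.

Let $\xi\in E_{N-1}$ and $k=\xi_x$. If $k\notin\ms I$, then $V^x_\xi$ is
constant. If $k\in\ms I$, then by \eqref{e6} and \eqref{dN},
\begin{equation}
\label{e7}
V^x_\xi(z)\;=\;G(k)+p(k)\,\big\{\mb 1\{z=x\}+\Phi(\xi+\mf d_z)\big\}
+o(1)\,q(k)\;.
\end{equation}
In particular, the oscillation of $V^x_\xi$ is $O(q(k))$. For $y\in
S_\star\setminus\{x\}$, consider the tube
\[
\ms T^y\;=\;\{\xi\in E_{N-1}:\xi_x\in\ms I,\ \xi_z\le d_N
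\text{ for all }z\ne x,y\}\;.
\]
On $\ms T^y$ we have $\xi_y\ge\epsilon N/2$, so the tubes are disjoint.
For the same reason, if $\xi\in\ms T^y$, only the term indexed by $y$
contributes to $\Phi(\xi+\mf d_z)$. In that term the minimum is given by
the first argument. Hence, on $\ms T^y$, the expression in braces in
\eqref{e7} equals $h^*_{xy}(z)$ plus a quantity independent of $z$.

Let $\pi(\xi)=\theta_N\nu(\xi)/(M_\star Z_N)$. By \eqref{fiber},
\begin{equation}
\label{e8}
\theta_ND_N(F,V^x)\;=\;\sum_\xi\pi(\xi)\,D_S(F_\xi,V^x_\xi)\;.
\end{equation}
For $\xi\in\ms T^y$, let $\zeta$ be its restriction to
$S\setminus\{x,y\}$. Let $\varpi_y$ be the measure $\nu$ normalized on
$\{0,\dots,d_N\}^{S\setminus\{x,y\}}$. Apply Lemma \ref{l2} with
$A=S\setminus\{x\}$ and $n=N-1-k$, and use \eqref{ZN} and
$\Pi_A=\Pi_S/\Gamma_N$. Uniformly in $k\in\ms I$, we obtain
\begin{equation}
\label{e9}
\pi(\xi)=\frac{\{1+o(1)\}\,\varpi_y(\zeta)}{\kappa_\star M_\star\,q(k)}
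\ \text{ on }\ms T^y\;,\qquad
\sum_{\xi\notin\cup_y\ms T^y,\ \xi_x=k}\pi(\xi)=\frac{o(1)}{q(k)}\;\cdot
\end{equation}
Thus $\theta_ND_N(V^x)=O(1)\sum_kq(k)$, which is (ii).

By \eqref{e7} and \eqref{e9}, modulo constant functions on $S$,
\[
\pi(\xi)\,V^x_\xi\;=\;\sum_y\mb 1\{\xi\in\ms T^y\}\,
\frac{\varpi_y(\zeta)\,\chi(k/N)}{\kappa_\star M_\star J_N}\,h^*_{xy}
\;+\;\pi(\xi)\,R_\xi\;.
\]
The remainder $R_\xi$ is $o(1)q(k)$ on the tubes and $O(q(k))$ off the
tubes, and it vanishes if $k\notin\ms I$. By \eqref{e9},
$\sum_\xi\pi(\xi)D_S(R_\xi)=o(1)$. By the Cauchy--Schwarz inequality,
the remainder contributes at most $o(1)\{\theta_ND_N(F)\}^{1/2}$ to
\eqref{e8}.

Let $F^y_\zeta(k)$ be the value of $F$ at the configuration of $E_N$
which has $k$ particles at $x$ and equals $\zeta$ off $\{x,y\}$. By
\eqref{capid}, the main term contributes to \eqref{e8} the amount
\[
\sum_y\frac{\Cap_S(x,y)}{\kappa_\star M_\star J_N}
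\sum_\zeta\varpi_y(\zeta)\sum_k\chi(k/N)\,
\{F^y_\zeta(k+1)-F^y_\zeta(k)\}\;.
\]
Sum by parts in $k$. The inner sum becomes a convex combination of
values $F^y_\zeta(k)$ with $k\ge(1-2\epsilon)N$, minus a convex
combination of values with $k\le2\epsilon N+1$. The corresponding
configurations have at least $(1-3\epsilon)N$ particles at $x$ and at
$y$, respectively. The inner sum is therefore within
$2\omega_\epsilon(F)$ of $f(x)-f(y)$. Since $|J_N^{-1}-1|\le C\epsilon$,
assertion (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $F(\eta)=\mb P_\eta[T_{\ms E_N(S^1_\star)}<T_{\ms E_N(S^2_\star)}]$
and $V=\sum_{x\in S^1_\star}V^x$. We have $V=F$ on the wells and
$L_NF=0$ elsewhere. Hence $D_N(F)=D_N(F,V)$. By \eqref{sector},
$D_N(F)\le CD_N(V)$, so $\theta_ND_N(F)$ is bounded.

If $\eta_y(t)>N/2$ for all $t\le T_\star$, then the first well visited
is $\ms E^y_N$. By Proposition \ref{p1}(b),
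$\limsup_N\omega_\epsilon(F)\to0$ as $\epsilon\to0$. Apply Proposition
\ref{p3}(iii), in which $f$ is now the indicator of $S^1_\star$. Letting
$N\to\infty$ and then $\epsilon\to0$, we find that $\theta_ND_N(F)$
converges to $-\kappa_\star^{-1}\sum_{x\in S^1_\star}(\bb Lf)(x)$. This
is the stated limit.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}
\label{sec6}

\begin{proof}[Proof of Theorem \ref{t3}]
If $\eta_x(t)>N/2$ for all $t\le T_\star$, then $\eta(T_\star)=\xi^x_N$.
The second assertion thus follows from Proposition \ref{p1}(b) and
\eqref{wells}.

To prove the first one, take $u_0:E_N\to[-1,1]$ and set
\[
u_t\;=\;e^{t\theta_NL_N}u_0\;,\qquad b_t(x)\;=\;\mu_N(u_t\,|\,\ms Q^x_N)\;.
\]
All the estimates below are uniform in $u_0$. By the remark following
\eqref{ZN}, $b_0(x)=\mu^x_N(u_0)+o(1)$. It is therefore enough to show
that, for each $t>0$,
\begin{equation}
\label{goal}
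\max_{\eta\in E_N}\Big|\,u_t(\eta)-\sum_xH_N(\eta,x)\,
(e^{t\bb L}b_0)(x)\,\Big|\;\to\;0\;.
\end{equation}

By \eqref{sector}, the numerical range of $-L_N$ in the complex space
$L^2(\mu_N)$ lies in a sector $\{|{\rm Im}\,z|\le C\,{\rm Re}\,z\}$,
with $C$ independent of $N$. Hence $e^{zL_N}$ is a contraction for $z$
in a fixed sector around the positive half-line. Cauchy's formula gives
$\|L_Ne^{tL_N}\|\le C/t$, and so
\begin{equation}
\label{e10}
\|\partial_tu_t\|_{L^2(\mu_N)}\le C/t\;,\qquad\theta_ND_N(u_t)\le C/t\;.
\end{equation}

Fix $s>0$. By \eqref{e10}, the function $t\mapsto b_t$ is Lipschitz on
$[s/2,\infty)$, uniformly in $N$. By Lemma \ref{l3}, \eqref{e10} and
$d_N^2/\theta_N\to0$,
\begin{equation}
\label{e11}
\sup_{t\ge s/2}\,\max_{x\in S_\star}|u_t(\xi^x_N)-b_t(x)|\;\to\;0\;.
\end{equation}
By Proposition \ref{p1}(a), there is $\delta_N\to0$ such that
$\max_\eta\mb P_\eta[T_\star>\delta_N\theta_N]\to0$. By the strong Markov
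property, uniformly in $\eta$ and $t\ge s$,
\[
u_t(\eta)\;=\;\mb E_\eta\big[\,u_{t-T_\star/\theta_N}(\eta(T_\star))\,
\mb 1\{T_\star\le\delta_N\theta_N\}\,\big]+o(1)\;.
\]
In view of \eqref{e11} and the Lipschitz bound, we deduce that
\begin{equation}
\label{e12}
\sup_{t\ge s}\,\max_{\eta\in E_N}\Big|\,u_t(\eta)-\sum_xH_N(\eta,x)\,b_t(x)\,\Big|
\;\to\;0\;.
\end{equation}
Together with Proposition \ref{p1}(b), this yields
\begin{equation}
\label{e13}
\lim_{\epsilon\to0}\,\limsup_{N\to\infty}\,\sup_{t\ge s}\,
\omega_\epsilon(u_t)\;=\;0\;.
\end{equation}

It remains to identify $b_t$. Let $v_t(x)=\kappa_\star\langle
V^x,u_t\rangle_{\mu_N}$. By Proposition \ref{p3}(i) and \eqref{ZN},
$\sup_{t\ge0}|v_t(x)-b_t(x)|\to0$ for each fixed $\epsilon$. Moreover,
\begin{equation}
\label{e14}
\partial_tv_t(x)\;=\;-\kappa_\star\theta_N\,D_N(u_t,V^x)\;.
\end{equation}
Integrate \eqref{e14} from $s$ to $t'$, and apply Proposition
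\ref{p3}(iii) together with \eqref{e10}, \eqref{e11} and \eqref{e13}.
Since $b$ does not depend on $\epsilon$, we may let $N\to\infty$ and then
$\epsilon\to0$. We obtain
\[
\sup_{s\le t'\le t}\,\max_{x\in S_\star}\Big|\,b_{t'}(x)-b_s(x)
-\int_s^{t'}(\bb Lb_{s'})(x)\,ds'\,\Big|\;\to\;0\;.
\]
By Gronwall's lemma, $b_t=e^{(t-s)\bb L}b_s+o(1)$.

To handle small times, fix one value of $\epsilon$. By \eqref{e14},
\eqref{sector}, \eqref{e10} and Proposition \ref{p3}(ii),
$|\partial_tv_t|\le Ct^{-1/2}$. Hence $|b_s-b_0|\le C\sqrt s+o(1)$.
Letting $s\downarrow0$, we conclude that $b_t=e^{t\bb L}b_0+o(1)$. With
\eqref{e12}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Property (\textbf{M1}) follows from Proposition \ref{p1}(b) and
\eqref{wells}. Property (\textbf{M3}) follows from Theorem \ref{t3} by
dominated convergence, since $\mu^y_N(\Delta_N)=0$.

For (\textbf{M2}) we use \cite[Theorem 2.3]{lms2}, which applies to any
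sequence of irreducible chains on finite sets with disjoint wells. In
our notation, it states that (\textbf{M2}) holds under the following
condition: for all $\lambda>0$ and $f:S_\star\to\bb R$, the solution
$F_N$ of
\[
(\lambda-\theta_NL_N)\,F_N\;=\;G_N\;:=\;\sum_{y\in S_\star}f(y)\,\mb 1_{\ms E^y_N}
\]
satisfies $\max_{\eta\in\ms E^x_N}|F_N(\eta)-[(\lambda-\bb
L)^{-1}f](x)|\to0$ for each $x\in S_\star$.

To check it, write $F_N(\eta)=\int_0^\infty e^{-\lambda t}\,\mb
E_\eta[G_N(\eta(t\theta_N))]\,dt$. By Theorem \ref{t3}, for each $t>0$
the expectation converges to $(e^{t\bb L}f)(x)$, uniformly over
$\eta\in\ms E^x_N$. The condition follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\bar\mu$ be the uniform measure on $S_\star$, and let
$d(t)=\max_x\|e^{t\bb L}(x,\cdot)-\bar\mu\|_{\rm TV}$. The measures
$\mu^y_N$ have disjoint supports, and their average is within $o(1)$ of
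$\mu_N$ in total variation. By Theorem \ref{t3}, convexity, and
$H_N(\xi^x_N,x)=1$,
\[
\lim_{N\to\infty}\max_{\eta\in E_N}
\big\|\,\mb P_\eta[\eta(t\theta_N)\in\cdot\,]-\mu_N\,\big\|_{\rm TV}
\;=\;d(t)\;,\qquad t>0\;.
\]
The function $d$ is continuous and positive, and it goes from
$1-\kappa_\star^{-1}$ to $0$. It is strictly decreasing because all the
entries of $e^{t\bb L}$ are positive. The distance of the zero range
process to equilibrium is nonincreasing in time, so the corollary
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abcj} I. Armend\'ariz, J. Beltr\'an, D. Cuesta, M. Jara: Fluid
limit for the coarsening phase of the condensing zero-range process.
arXiv:2302.05497.

\bibitem{agl} I. Armend\'ariz, S. Grosskinsky, M. Loulakis:
Metastability in a condensing zero-range process in the thermodynamic
limit. Probab. Theory Related Fields {\bf 169} (2017).

\bibitem{al} I. Armend\'ariz, M. Loulakis: Thermodynamic limit for the
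invariant measures in supercritical zero range processes. Probab. Theory
Related Fields {\bf 145} (2009).

\bibitem{bcl} J. Beltr\'an, K. Choi, C. Landim: Dimension-decaying
diffusion processes as the scaling limit of condensing zero-range
processes. arXiv:2601.02935.

\bibitem{bjl} J. Beltr\'an, M. Jara, C. Landim: A martingale problem for
an absorbed diffusion: the nucleation phase of condensing zero range
processes. Probab. Theory Related Fields {\bf 169} (2017).

\bibitem{bl} J. Beltr\'an, C. Landim: Metastability of reversible
condensed zero range processes on a finite set. Probab. Theory Related
Fields {\bf 152} (2012). arXiv:0910.4089.

\bibitem{e} M. R. Evans: Phase transitions in one-dimensional
nonequilibrium systems. Braz. J. Phys. {\bf 30} (2000).

\bibitem{gss} S. Gro{\ss}kinsky, G. M. Sch\"utz, H. Spohn: Condensation
in the zero range process: stationary and dynamical properties.
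J. Stat. Phys. {\bf 113} (2003).

\bibitem{kl2} S. Kim, J. Lee: Sharp mixing time asymptotics of Glauber
dynamics for the Curie--Weiss--Potts model at low temperatures.
arXiv:2602.19545.

\bibitem{kl} S. Kim, S. Lee: Condensation and metastability in the
supercritical two-species zero-range process via resolvent and
$H^1$-approximation. arXiv:2609.03821.

\bibitem{ks} S. Kim, I. Seo: Approximation method to metastability: an
application to nonreversible, two-dimensional Ising and Potts models
without external fields. Ann. Probab. {\bf 53} (2025).

\bibitem{l} C. Landim: Metastability for a non-reversible dynamics: the
evolution of the condensate in totally asymmetric zero range processes.
Comm. Math. Phys. {\bf 330} (2014).

\bibitem{llm} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov
chains: from the convergence of the trace to the convergence of the
finite-dimensional distributions. Electron. J. Probab. {\bf 23} (2018).

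\bibitem{lms1} C. Landim, D. Marcondes, I. Seo: Metastable behavior of
weakly mixing Markov chains: the case of reversible, critical zero-range
processes. Ann. Probab. {\bf 51} (2023).

\bibitem{lms2} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. {\bf 27} (2025). arXiv:2102.00998.

\bibitem{s} I. Seo: Condensation of non-reversible zero-range processes.
Comm. Math. Phys. {\bf 366} (2019).

\end{thebibliography}

\end{document}
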